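# Computing with Unreliable Broadcasts and Registers: from Linear Space to the Limits of Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of finite-state agents that store identifiers in registers and communicate by unreliable broadcasts, each carrying one identifier. Coverability is known to be decidable for these networks. We show that, under the usual fairness assumption, this weak form of communication costs no computational power. For every $r\ge 2$, networks with $r$ registers in which agents broadcast only their own identifier compute exactly the predicates that a Turing machine stably computes with $(r-2)\,n\log_2 n+O(n)$ bits, where $n$ is the number of agents. Adding rendezvous, reliable broadcasts of several values and zero tests does not enlarge this class. Two registers give $\mathrm{NSPACE}(n)$, every further register adds power, and the hierarchy exhausts $\mathrm{NSPACE}(n\log n)$. We also show that Petri nets with name creation and a fixed population, which have one register per agent, compute exactly the predicates in nondeterministic space $n^{1-\varepsilon}$ for some $\varepsilon>0$.

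## 1 Introduction

Broadcast networks of register automata (BNRA) model a crowd of identical finite-state agents, each holding a few identifiers in registers. An agent communicates by broadcasting a symbol together with one identifier. Any subset of the other agents may hear it, and the sender does not learn which. A receiver may store the identifier or compare it with one that it holds.

The model is due to Delzanno, Sangnier and Traverso [8], who showed that coverability is undecidable if a message can carry two identifiers. Guillou, Mascle and Waldburger [13] proved that with one identifier it is decidable, and $\mathbf F_{\omega^\omega}$-complete. Their proof exploits a weakness of the model: agents can be duplicated without anybody noticing, so runs can be unfolded into trees. This raises the question of what such networks can still compute.

For anonymous agents, the answer depends on how they communicate. Unreliable communication only allows comparing input counts with constants [17]. Rendezvous gives the semilinear predicates [1], and reliable broadcast gives $\mathrm{NL}$ [4]. We show that, from two registers on, these differences disappear.

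We compare two extremes. In a *signature* BNRA [13], agents broadcast only their own identifier. In an *identifier network*, agents also keep a permanent identifier, but may use rendezvous, reliable broadcasts of all their registers, and zero tests. The class $\mathrm{STAB}(k)$ contains the predicates stably computed by Turing machines with $k\,n\log_2 n+O(n)$ bits. Section 2 gives the definitions.

**Theorem 1.** *Let $r\ge2$. For a predicate $\varphi$, the following are equivalent:*

1. *$\varphi$ is computed by a signature BNRA with $r$ registers;*
2. *$\varphi$ is computed by an identifier network with $r$ registers;*
3. *$\varphi\in\mathrm{STAB}(r-2)$.*

We prove that these classes form a strict hierarchy, which starts at $\mathrm{NSPACE}(n)$ and has union $\mathrm{NSPACE}(n\log n)$. It follows that unrestricted BNRA compute exactly $\mathrm{NSPACE}(n\log n)$.

The main difficulty is initialization. The agents can guess a ring, but a leader waiting for a message from its ring cannot tell a slow ring from a broken one. Nor can it tell a reply from a message left over from an earlier attempt. The usual remedy, restarting forever, needs certificates for both answers. The known ways to obtain them multiply the space by a constant, which Theorem 1 cannot afford. We instead make each agent forward only every second message during initialization. Leftovers can then produce at most two replies, however long the ring is, so a third reply is conclusive.

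**Related work.** The closest result is that of Guerraoui and Ruppert [12]. Their community protocols use rendezvous, store a constant number of identifiers per agent, and compute exactly $\mathrm{NSPACE}(n\log n)$. Theorem 1 needs far weaker communication, and it determines the power of each fixed number of registers. Di Luna et al. [10] use identifiers to simulate two-way interactions by one-way ones, in which the observer reads a whole state, with several identifiers. Blondin et al. [3] obtain $\mathrm{NSPACE}(n)$ by observation when agents are given in a line and can recognize their successor. Here that line has to be built and checked. Other models have shared identifiers [6] or read-only data [5].

We use several known ideas. Our sweeps follow Dijkstra's token rings [9], and errors are detected by pairwise observation as in [2,3]. The guarantee of Lemma 9 is of the kind studied in snap-stabilization [7]. The upper bound uses a succinct representation of functions (compare [16]), and the hierarchy uses Ibarra's padding method [14]. In Section 5, testing for zero by abandoning a name comes from [18], and repeating attempts until one succeeds is as in [4].

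**Overview.** Section 2 defines the models and proves the upper bound. Section 3 treats two registers and contains the main construction. Section 4 extends it to any number of registers and proves the hierarchy. Section 5 concerns networks with one register.

## 2 Preliminaries

### 2.1 Definitions of the Models

A *configuration* gives each of $n\ge2$ agents a state from a finite set and $r$ values from an infinite set. In an *initial* configuration, all $rn$ values are distinct. The initial content of register 1 is the agent's *identifier*.

**Definition 2 (BNRA [8,13]).** A BNRA has finitely many states, message types and transitions. A transition is labelled $\mathbf{br}(m,i)$ or $\mathbf{rec}(m,i,\alpha)$, where $m$ is a message type, $i$ is a register and $\alpha\in\{\downarrow,=,\ne,*\}$.

In a step, one agent takes a transition $\mathbf{br}(m,i)$, sending $m$ with the value $v$ of its register $i$. Every other agent either does nothing or takes a transition $\mathbf{rec}(m,j,\alpha)$. This stores $v$ in register $j$ ($\downarrow$), requires $v$ to equal ($=$) or differ from ($\ne$) the content of register $j$, or ignores $v$ ($*$).

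A *signature* BNRA uses register 1 only in broadcasts and the other registers only in receptions.

**Definition 3 (Identifier network).** An identifier network has finitely many states and rules. To apply a rule, one chooses a list of distinct *active* agents, whose length is fixed by the rule.

The *view* of an agent $a$, active or not, consists of the states of $a$ and of the active agents, and of the equalities between their registers. The rule assigns a set of *updates* to each view. An update gives a new state for $a$. For each of the registers $2,\dots,r$ of $a$, it also names a register of $a$ or of an active agent from which the new value is copied.

The rule is enabled if every agent has an update. All agents then perform one update simultaneously.

Register 1 never changes in an identifier network, so an agent's view shows whether it is active.

**Example 4.** Giving inactive agents only the trivial update yields a rendezvous. Giving them a single nontrivial update yields a reliable broadcast of the active agents' registers. Giving no update to agents in state $q$ tests that $q$ is empty. A signature BNRA is an identifier network. Any BNRA becomes one when an unused register is added to serve as register 1.

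**Definition 5 (Stable computation).** Fix a finite alphabet $\Sigma$. An *input* is a vector $x\in\mathbb N^\Sigma$ whose entries sum to $n\ge2$. Each letter is assigned an initial state, and each state an output bit. A configuration is *$b$-stable* if all agents output $b$ in every configuration reachable from it.

A network *computes* $\varphi$ if, for every input $x$, every configuration reachable from the initial one can reach a $\varphi(x)$-stable configuration.

Since finitely many configurations are reachable, this says that all globally fair runs converge to $\varphi(x)$. Equivalently, convergence has probability 1 when every possible step has positive probability.

### 2.2 Classical Definitions

We write $\mathrm{NSPACE}(s)$ for the predicates decidable in nondeterministic space $O(s(n))$, with $x$ written in unary. Let $\lg n=\lceil\log_2 n\rceil$.

For rational $\alpha\ge0$, an *$\alpha$-machine* is a nondeterministic Turing machine with two tapes:

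- a binary *main tape* of length $\lceil\alpha\, n\lg n\rceil$, initially filled with zeros;
- an *auxiliary tape* of $cn$ cells over any finite alphabet, initially holding the input, where $c$ depends on the machine.

Each control state has an output bit, and the machine computes a predicate in the sense of Definition 5. The class of these predicates is $\mathrm{STAB}(\alpha)$. Changing the length of the main tape by $O(n)$ does not affect it.

**Lemma 6.** *Let $s(n)\ge\log n$.*

1. *If the configurations of a system can be stored, and its steps simulated, in space $O(s)$, then reachability of a $b$-stable configuration is in $\mathrm{NSPACE}(s)$.*
2. *Every $\varphi\in\mathrm{NSPACE}(s)$ has a* certifying *machine using space $O(s)$: some run halts with an answer, and every answer equals $\varphi(x)$.*

*Consequently $\mathrm{STAB}(0)=\mathrm{NSPACE}(n)$ and $\bigcup_\alpha\mathrm{STAB}(\alpha)=\mathrm{NSPACE}(n\log n)$.*

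*Proof.* By the Immerman–Szelepcsényi theorem [15,19], $\mathrm{NSPACE}(s)$ is closed under complement. For (1), guess a run and check that no configuration with a wrong output is reachable from its end. For (2), guess the answer and run the machine for $\varphi$ or for its complement. A certifying machine computes $\varphi$ stably if it may restart at any time before answering. ∎

Our simulations will all have the same form. The simulator chooses a step of the simulated system, carries it out by a procedure that can always be completed, and then displays the new output. Such a simulator computes the same predicate as the simulated system.

### 2.3 An Upper Bound for Identifier Networks

Storing registers $2,\dots,r$ directly takes $(r-1)\,n\lg n$ bits. We save one register by choosing how the agents are numbered.

**Proposition 7.** *Every predicate computed by an identifier network with $r\ge2$ registers is in $\mathrm{STAB}(r-2)$.*

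*Proof.* Number the agents from $1$ to $n$. Every value is the initial content of some register $i$ of some agent $j$, and we represent it by $(j,i)$. The states and the indices $i$ take $O(n)$ bits. The numbers $j$ for registers $3,\dots,r$ fill the main tape. The numbers $j$ for register 2 form a function $f:[n]\to[n]$.

*Encoding $f$.* Each component of the graph of $f$ contains one cycle. Call the least node of that cycle a root, and delete its outgoing edge. This leaves a forest, which we renumber in preorder. The renumbered function is determined by the parenthesis word of the forest and by one marked node per tree, the image of its root. We call this $3n$-bit description the *code*.

The renumbering and the code are computable from $f$ in logarithmic space, by walking around the trees. The values of the renumbered function are computable from the code in logarithmic space. The machine keeps the agents numbered so that $f$ is given by a code.

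*Changing one value of $f$.* The new function is described by the old code and two numbers. From these, compute the new code and write it beside the old one. Let $\sigma$ be the corresponding renumbering, recomputed whenever it is needed. Replace every stored agent number $j$ by $\sigma(j)$. Then permute the agents' records in place by following the cycles of $\sigma$, using one marker bit per agent and room for one record. Finally discard the old code. This takes $O(n)$ additional bits.

*Simulating a step.* Choose a rule and its active agents, and copy their states and values to a buffer of $O(\log n)$ bits. If some agent has no update, abandon the choice. Otherwise update the agents one at a time, marking those already treated. An update depends only on the agent's own record and on the buffer, which is renumbered along with everything else. Afterwards output 1 if all agents output 1, and output 0 otherwise. ∎

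## 3 Signature Protocols with Two Registers

We first prove Theorem 1 for $r=2$. The protocol of this section will also be used for larger $r$.

### 3.1 The Protocol

Every agent remembers its input letter and is *alarmed*, *waiting* or *running*. Initially all agents are alarmed. An agent that is not alarmed is a *leader* or a *relay*. A waiting agent has a counter. A running agent has a *phase* in $\mathbb Z_3$ and a finite *payload*, specified in Section 3.4.

At any time, an agent can broadcast its *status*, that is, its current state, without changing state. A move *at will* is implemented by a broadcast that nobody receives. The *predecessor* $\mathrm{pred}(a)$ is the agent whose identifier is in register 2 of $a$. An agent recognizes messages from its predecessor by an equality test.

**(A) Raising an alarm.** An agent may become alarmed:

- (A1) at will, if it is waiting;
- (A2) on receiving the status of an alarmed agent;
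- (A3) if it is a leader, on receiving the status of a leader;
- (A4) if it is a running relay with phase $p$, on receiving the status of a running leader with phase $p-1$.

**(B) Leaving an alarm.** An alarmed agent that receives a status may store the sender's identifier in register 2 and become a waiting leader with counter 0. If the sender is alarmed, it may instead store the identifier and become a waiting relay with counter 0.

**(C) Ticks.**

- A waiting leader may broadcast $\mathsf{tick}$ at any time.
- A waiting relay with counter 2 may broadcast $\mathsf{tick}$, which resets its counter to 0.
- A waiting agent that receives $\mathsf{tick}$ from its predecessor may increment its counter, up to 2 for a relay and up to 3 for a leader.
- A waiting leader with counter 3 may *start*: it becomes running with phase 0.

**(D) Sweeps.** Suppose an agent receives the status of its predecessor, which is running with phase $p$.

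- A running relay with phase $p-1$ may move to phase $p$.
- If $p=0$, a waiting relay may become running with phase 0.
- A running leader with phase $p$ may move to phase $p+1$.

In (D), the agent recomputes its payload from its own state and its predecessor's payload. We only require that this is always possible.

Every agent that is not alarmed has a predecessor other than itself. Its role and its predecessor change only through an alarm, and so does any return from running to waiting.

### 3.2 Confirming a Ring

The scheduler may stop an alarm before it has reached everybody. A new leader can therefore find the other agents in arbitrary states, with arbitrary predecessors.

**Example 8.** Suppose relays forwarded every tick. The leader's chain of predecessors could end in a cycle of relays containing one leftover tick. That tick could circulate and supply the leader with any number of replies. The leader would start, and then wait forever for a sweep that cannot return.

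Halving rules this out.

**Lemma 9 (Confirmation).** *Consider a run in which no agent is ever alarmed and there is exactly one leader $\ell$. Suppose that $\ell$ is waiting with counter 0 at the beginning, and starts in the last step. Then $\ell$ lies on a cycle of $\mathrm{pred}$, and all other agents on that cycle are waiting at the end of the run.*

*Proof.* The map $\mathrm{pred}$ is constant during the run. Let $s(a)$ be the number of ticks that $a$ broadcasts. A relay that is running at the beginning has $s(a)=0$. A relay that is waiting at the beginning has counter at most 2, and spends two units on each tick, so
$$2\,s(a)\le 2+s(\mathrm{pred}(a)).$$
Hence a relay with $s(a)\ge3$ is waiting at the beginning and satisfies $s(\mathrm{pred}(a))>s(a)$.

Since $\ell$ starts, $s(\mathrm{pred}(\ell))\ge3$. Follow the chain $\mathrm{pred}(\ell),\mathrm{pred}^2(\ell),\dots$. As long as it consists of relays, $s$ increases strictly along it. The chain therefore repeats no relay before reaching $\ell$, so it does reach $\ell$. All its relays are waiting at the beginning.

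A waiting relay becomes running only after its predecessor is running. By induction along the cycle, none of these relays is running when $\ell$ starts. ∎

**Remark 10.** The lemma is consistent with the unfolding of runs in [13]. In an unfolded run, the ticks can come from a second leader. The protocol never verifies that its leader is unique. It only ensures, through (A3), that a second leader remains detectable.

After a confirmation, sweeps pass around the cycle one at a time.

**Lemma 11.** *Let $a_0,\dots,a_{m-1}$ be a cycle, with $\mathrm{pred}(a_{i+1})=a_i$ for indices modulo $m$. Suppose that $a_0$ is a leader that has just started and that the others are waiting relays. As long as none of them is alarmed, there are $j$ and $p$ such that:*

- *$a_0,\dots,a_j$ are running with phase $p$;*
- *the remaining agents are all waiting, with $p=0$, or all running with phase $p-1$.*

*Moreover, $a_0$ can advance its phase any number of times by steps involving only these agents.*

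*Proof.* Initially $j=0$ and $p=0$. If $j<m-1$, then $a_{j+1}$ is the only agent of the cycle that can apply (D), and doing so increases $j$. If $j=m-1$, then only $a_0$ can apply (D), which increases $p$ and resets $j$ to 0. In both cases the step is available. ∎

### 3.3 Recovering from Errors

A *clean ring* is a configuration in which $\mathrm{pred}$ is a single cycle through all agents, one agent is a leader that has just started, and all others are waiting relays. A configuration is *settled* if neither it nor any configuration reachable from it contains an alarmed agent.

**Proposition 12.** *Let $\gamma$ be reachable from an initial configuration.*

1. *If $\gamma$ is settled, it is reachable from a clean ring by a run without alarmed agents.*
2. *Some settled configuration is reachable from $\gamma$.*

*Proof.* (1) Take a run from the initial configuration to $\gamma$. Consider the last step whose source contains an alarmed agent. Its target contains none, so some agent $\ell$ applies (B) in this step. The sender of the status is not alarmed, because it would still be alarmed afterwards. Thus $\ell$ becomes a waiting leader with counter 0.

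From this point on, roles and predecessors are fixed. There is no other leader, since (A3) would be enabled in $\gamma$. No agent is waiting in $\gamma$, since (A1) would be enabled. So $\ell$ starts at some point. By Lemma 9, it then lies on a cycle $C$ whose other agents are waiting.

Suppose that some agent $b$ is outside $C$. In $\gamma$ it is a running relay, say with phase $p$. By Lemma 11, we can bring $\ell$ to phase $p-1$ while $b$ does nothing. Then (A4) is enabled, a contradiction. Hence $C$ contains all agents, and the configuration in which $\ell$ starts is a clean ring.

(2) If $\gamma$ is not settled, reach a configuration with an alarmed agent, and alarm everybody by (A2). List the agents as $a_0,\dots,a_{n-1}$. For $i=n-1,\dots,1$, let $a_i$ receive the status of $a_{i-1}$, which is still alarmed, and become a relay. Then let $a_0$ receive the status of $a_{n-1}$ and become a leader.

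Let $a_0$ send $3\cdot2^{n-1}$ ticks, with each relay passing on every second tick that it receives. Three ticks return, so $a_0$ can start. Complete the first sweep.

Now nobody is waiting or alarmed, and there is one leader, so (A1)–(A3) are disabled. By Lemma 11, the leader's phase always equals that of any given relay or is one ahead of it, so (A4) is disabled too. These facts persist, and the configuration is settled. ∎

### 3.4 Running a Machine

The payload consists of a *cell* and a *carry*. The leader's payload also contains a finite *control*. When an agent joins a sweep, it computes its new cell and carry from its old cell and its predecessor's carry. In the first sweep, the old cell is just its input letter. When a sweep returns, the control reads the carry and chooses the next sweep.

By Lemma 11, each sweep that follows a clean ring is one pass of a finite transducer over all cells, in ring order.

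Cells may hold a fixed number of *cursors*. In one or two sweeps, the control can:

- move a cursor to the leader or to the next agent;
- test whether two cursors coincide;
- read or write the cell under a cursor.

It moves a cursor backwards by running two other cursors from the leader, one position apart. With a constant number of tape symbols per cell, the control can therefore simulate any machine with $O(n)$ tape cells. It begins by sorting the input letters onto that tape.

Every sweep also copies the control's current output bit into all cells. A running agent outputs the bit in its cell, and other agents output 0.

**Proposition 13.** *Every $\varphi\in\mathrm{STAB}(0)$ is computed by a signature BNRA with two registers.*

*Proof.* Let the control simulate a 0-machine for $\varphi$. By Proposition 12, any reachable configuration can reach a settled one, which results from a correct simulation begun in a clean ring. Continue the simulation until the machine is in a $\varphi(x)$-stable configuration, and perform one further sweep. All agents now output $\varphi(x)$. No alarm can occur and the machine's output cannot change, so the configuration is $\varphi(x)$-stable. ∎

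## 4 The General Case

### 4.1 Storing a Tape in the Registers

Let $r\ge3$. Register 2 still holds the predecessor, and registers $3,\dots,r$ will hold the main tape.

A cell may now contain a *source* mark, and a request $\mathsf{set}_i$ or $\mathsf{test}_i$ with $3\le i\le r$. We add one rule.

**(E) Accessing a register.** Suppose a running agent with a request receives the status of a running agent with the source mark. For $\mathsf{set}_i$, it stores the sender's identifier in register $i$. For $\mathsf{test}_i$, the reception requires that identifier to equal register $i$. In both cases the request is replaced by $\mathsf{done}$.

Rule (E) leaves modes, roles, counters, phases, carries and predecessors unchanged. No sweep waits for it. Lemmas 9 and 11 and Proposition 12 therefore remain valid.

Consider a run without alarms from a clean ring. For distinct agents $a$ and $b$ under two cursors, an *access* takes two sweeps. The first puts a request on $a$ and the source mark on $b$. The second removes them, and reports whether the request has become $\mathsf{done}$.

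No other source mark exists during these sweeps. So a successful access has set, or verified, that register $i$ of $a$ holds the identifier of $b$. An unsuccessful access has changed no register. Between the two sweeps both marks are present, so a $\mathsf{set}$ can always succeed, and so can a true $\mathsf{test}$.

To *write* a register, the control repeats a $\mathsf{set}$ until it succeeds. To *read* one, it repeatedly chooses $b\ne a$ and tries a $\mathsf{test}$, until one succeeds. It first writes every register once. From then on, both procedures can always be completed and give correct results.

**Proof of Theorem 1.** Example 4 gives (1)⇒(2), and Proposition 7 gives (2)⇒(3). For (3)⇒(1), let $M$ be an $(r-2)$-machine for $\varphi$.

Number the agents $0,\dots,n-1$ along the ring. A register of agent $j$ represents a number $v<2^{\lg n-1}$ by holding the identifier of agent $j+1+v$ modulo $n$. This is another agent, since $2^{\lg n-1}\le n-1$. With one extra bit in the cell, each of the registers $3,\dots,r$ thus represents $\lg n$ bits. Together they represent the main tape of $M$.

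The auxiliary tape and the head positions are kept in the cells. To read or change a bit of the main tape, the control reads the relevant register and converts the cursor position to binary. It then inspects or changes the bit, converts back, and writes the register. The conversions use linear space. The control thus simulates $M$, and the proof of Proposition 13 applies. ∎

### 4.2 Every Register Counts

**Theorem 14.** *For every integer $k\ge0$, we have $\mathrm{STAB}(k)\subsetneq\mathrm{STAB}(k+1)$, already for one-letter alphabets.*

*Proof.* All predicates in this proof are functions of $n$. Suppose that $\mathrm{STAB}(k)=\mathrm{STAB}(k+1)$.

*Padding.* For rational $c\ge1$, let $\varphi_c(N)=\varphi(\max(2,\lfloor N/c\rfloor))$. Then $\varphi(n)=\varphi_c(\lceil cn\rceil)$. When $N=cn+O(1)$, we have $N\lg N=c\,n\lg n+O(n)$. Hence
$$\varphi\in\mathrm{STAB}(c\alpha)\iff\varphi_c\in\mathrm{STAB}(\alpha).$$
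It follows that $\mathrm{STAB}(c(k+1))=\mathrm{STAB}(ck)$.

For an integer $j\ge k$, take $c=(j+1)/(k+1)$. Then $ck\le j$, so $\mathrm{STAB}(j+1)=\mathrm{STAB}(j)$. By induction and Lemma 6, $\mathrm{STAB}(k)=\mathrm{NSPACE}(n\log n)$.

*Diagonalization.* Decode from $n$, in linear space, a $k$-machine $M_n$, in such a way that every $k$-machine occurs for infinitely many $n$. Let $D(n)=1$ if and only if the configurations of $M_n$ on input $n$ fit in $(k+1)\,n\lg n$ bits and a 0-stable one is reachable. By Lemma 6, $D\in\mathrm{NSPACE}(n\log n)$.

So some $k$-machine $M$ computes $D$. Choose $n$ with $M_n=M$, large enough for the configurations to fit. Since $M$ computes $D$, it can reach a 0-stable configuration exactly when $D(n)=0$. By the definition of $D$, it can do so exactly when $D(n)=1$. This is a contradiction. ∎

**Corollary 15.**

1. *Signature BNRA with two registers compute exactly $\mathrm{NSPACE}(n)$.*
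2. *For $r\ge2$, the predicates computed by unrestricted BNRA with $r$ registers include $\mathrm{STAB}(r-2)$ and are included in $\mathrm{STAB}(r-1)$.*
3. *BNRA compute exactly $\mathrm{NSPACE}(n\log n)$, and no fixed number of registers suffices.*
4. *Given a signature BNRA with two registers that is promised to compute some predicate, it is undecidable whether this predicate is identically 0.*

*Proof.* The first three items follow from Theorems 1 and 14, Example 4 and Lemma 6. For the last, our construction is effective. Apply it to the linear-space predicate stating that a given Turing machine halts within $n$ steps. ∎

For anonymous population protocols, the problem in item 4 is decidable [11].

## 5 Networks with One Register

Theorem 1 does not extend to $r=1$. An agent that holds only its permanent identifier is effectively anonymous, so the separations of [1,4,17] apply. We now show that one register is nevertheless powerful when it can be overwritten with new values.

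In a *name net*, each agent has a state and one value, its *name*. A rule involves a fixed number of agents and leaves all others unchanged. It tests their states and the equalities between their names. It then gives each of them a new state and a name, which is either copied from a participant or *fresh*, meaning absent from the configuration. Several participants may receive the same fresh name.

These are the $\nu$-Petri nets of [18] with a constant number of tokens, and their coverability problem is decidable. We identify configurations up to renaming and apply Definition 5.

**Theorem 16.** *Name nets compute exactly $\bigcup_{\varepsilon>0}\mathrm{NSPACE}(n^{1-\varepsilon})$.*

*Proof of the upper bound.* Let the net have $q$ states. A configuration is a multiset of nonzero vectors in $\mathbb N^q$, one for each name, with total size $n$. Put $t=n^{1/(q+1)}$. There are $O(t^q)$ different vectors of size at most $t$, and at most $n/t$ larger ones occur. Listing the vectors with their multiplicities takes $O(n^{q/(q+1)}\log n)$ bits. Lemma 6 concludes. ∎

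*Proof of the lower bound.* Let $M$ be a certifying machine for $\varphi$ that uses space $O(n^{1-\varepsilon})$, with $0<\varepsilon<1$. We may assume that $M$ first reads its input once, in any order, and counts the letters in binary. It then uses $O(j^{1-\varepsilon})$ cells when it has read $j$ letters.

We may also ignore inputs smaller than any fixed constant. An ordinary population protocol, run in a separate component of the state, can recognize them and supply their outputs [1]. Agents always remember their input letter.

*A controller.* A *team* consists of $k$ agents in $k$ distinct roles. Together they hold a finite control and $k$ names. There are three rules for teams:

- any $k$ initial agents can form a team, whose control is in a *restart* state;
- two agents of each role can merge into one team in the restart state, making the other $k$ agents *passive*;
- a team can make an initial agent passive, and restart.

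Every role always has the same number of agents. So from any reachable configuration we can reach one with a single team and no initial agent. In any such configuration, the last application of these rules left the team in its restart state. It therefore suffices to design a single controller that works from arbitrary states and names of the passive agents.

From the restart state, the controller makes an *attempt* in three stages. It may restart at will until the attempt is finished.

*Stage 1: recruitment.* Draw fresh names $g$ and $w$. Repeatedly pick two passive agents with neither name. Make one a *reference*, named $g$. Make the other an unread *worker*, named $w$, which records both input letters. Stop at will. Optionally recruit one further *spare* agent, with name $g$, recording its letter in the control.

*Stage 2: simulation.* Feed $M$ the letters of the team and of the spare agent, and then those of the workers, one worker at a time. A worker that has been read becomes *free* and keeps the name $w$. Declare the end of the input at will. Free workers are used to build two data structures.

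- A *counter* is a name held by the team. Its value is the number of workers having that name and a special unit state. Increments take a free worker, and decrements return one. A zero test replaces the counter's name by a fresh one, and always reports zero.
- A *bag* stores $d$-tuples of numbers, each with a tape symbol. A tuple has its own name. It consists of a *header* worker holding the symbol and, for each coordinate, the appropriate number of workers in a corresponding state. To insert a tuple, move $d$ counters to a fresh name and create a header. To remove one, take the name of any header, free the header, move the workers to counters, and abandon the name.

If a zero test is wrong, or a name is abandoned too early, some workers are left with a name held by neither the team nor a header. They are *lost* for the rest of the attempt.

Store each tape cell of $M$ in the bag, with an address in $\mathbb N^d$. Addresses are enumerated by increasing maximum, and lexicographically for each maximum. Counters hold the addresses of the head and of the last cell. To access a cell, remove a tuple and restart unless its address is the right one.

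A tape of $s$ cells needs $O(s^{1+1/d})$ workers. For $d>1/\varepsilon$ and $s=O(j^{1-\varepsilon})$, this is $o(j)$. So there are enough free workers, provided that a constant number are read in advance and their letters kept in the control.

*Stage 3: recount.* Once $M$ answers, return the workers in the counters and in the bag to the free state, stopping at will. Draw a fresh name $z$. Repeatedly give $z$ to one free worker and one reference together. Give it also to the spare agent, if there is one. Stop at will and *finish*.

A finished controller adopts the answer and copies it to the agents named $z$. It can restart only on meeting a passive agent with another name.

*Correctness.* Suppose that the controller has finished and that all passive agents are named $z$. Let $m$ be the number of pairs recruited in Stage 1, and let $e\in\{0,1\}$ count the spare agent. Since $g$ was fresh, only $m$ references were available in Stage 3. So at most $2m+e$ passive agents received $z$.

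Hence Stage 1 recruited every passive agent. In particular, Stage 2 met no header from an earlier attempt. Every worker was eventually free, so none was lost or left unread. The simulation was therefore exact, and the answer is $\varphi(x)$. Copying the answer gives a $\varphi(x)$-stable configuration.

In every other case the controller can restart. It can then recruit everybody, follow a run of $M$ that answers, and finish with all passive agents named $z$. ∎

## 6 Conclusion

For agents that keep an identifier and at least one other value, unreliable signed broadcasts are as powerful as rendezvous, reliable broadcasts and zero tests, register for register. The resulting classes form a strict hierarchy from $\mathrm{NSPACE}(n)$ to $\mathrm{NSPACE}(n\log n)$. Together with Theorem 16, this gives two models with decidable coverability that compute everything their state spaces allow, up to the stated bounds.

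Three questions remain open. For a fixed number of registers, we determine the power of unrestricted BNRA only to within one register, because agents may overwrite their identifiers. We do not know whether name nets that can copy names, but not create them, compute only semilinear predicates. Finally, our confirmation uses exponentially many messages, and we do not know whether this can be avoided.
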